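\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[margin=1in,a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\T}{\top}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tO}{\widetilde O}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{The Complexity of Learning Per-Coordinate Step Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rules such as the Barzilai-Borwein (BB) step size aim to match the best-tuned step size without any tuning. We ask whether this is possible when every coordinate has its own step size, so that a grid search has exponential size. Let $\kappa_*$ be the condition number under the best diagonal scaling. Given that scaling, an accelerated method minimizes a smooth strongly convex function with $O(\sqrt{\kappa_*}\log(1/\epsilon))$ gradients. We prove that without it every randomized algorithm needs $\Omega(\kappa_*\log(1/\epsilon))$ gradients, in dimension polynomial in $\kappa_*/\epsilon$. A randomized diagonal BB rule attains this bound up to logarithmic factors, and solves sums of $n$ functions with $\tO(n+\sqrt n\,\kappa_*)$ component gradients. For quadratics the answer is the opposite. Nearly optimal per-coordinate step sizes can be computed with $\tO(n+\sqrt{n\kappa_*})$ component gradients, which is the complexity of the best-tuned accelerated method. For $n=1$ this lowers the cost of nearly optimal diagonal preconditioning from $\tO(\kappa_*^{3/2})$ to $\tO(\kappa_*^{1/2})$ matrix-vector products.
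\end{abstract}

\section{Introduction}
Many learning tasks reduce to the finite sum problem
\begin{equation}\label{eq:problem}
\min_{x\in\br^d}\ F(x)=\frac1n\sum_{i=1}^n f_i(x),
\end{equation}
where each $f_i$ is convex and $L$-smooth and $F$ is $\mu$-strongly convex. The stochastic variance reduced gradient (SVRG) method \cite{svrg} keeps a snapshot $\tilde x$ and iterates
\begin{equation}\label{eq:svrg}
x_{t+1}=x_t-\eta\,\big(\nabla f_{i_t}(x_t)-\nabla f_{i_t}(\tilde x)+\nabla F(\tilde x)\big)
\end{equation}
with random indices $i_t$. With a well chosen $\eta$ it needs $O((n+L/\mu)\log(1/\epsilon))$ component gradients. Its accelerated version Katyusha \cite{katyusha} replaces $L/\mu$ by $\sqrt{nL/\mu}$.

Tan, Ma, Dai and Qian \cite{tan} proposed to compute $\eta$ during the run by the Barzilai-Borwein (BB) formula \cite{bb}. They proved linear convergence, and observed in experiments that the method keeps up with the best-tuned step size. Later work refined this approach \cite{tunefree}. For one scalar, however, the cost of tuning is limited: only logarithmically many values need to be tried.

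The situation changes when $\eta$ is a diagonal matrix, as in AdaGrad \cite{adagrad} and diagonal BB methods \cite{park}. The best diagonal step sizes replace $L/\mu$ by a number $\kappa_*$ that can be arbitrarily smaller, and a grid over them has size exponential in $d$. So we ask whether an automatic method can match the best-tuned \emph{per-coordinate} step sizes. Throughout, $\tO$ hides polylogarithmic factors.

The closest earlier results concern $n=1$. The multidimensional backtracking of Kunstner et al.\ \cite{kunstner} needs $O(\sqrt d\,\kappa_*\log(1/\epsilon))$ steps and $\tO(d)$ backtracks. The online scaling methods of Gao et al.\ \cite{gao} reach $O(\kappa_*\log(1/\epsilon))$ asymptotically. For quadratics, scaling by the diagonal of the Hessian is classical \cite{sluis}. Jambulapati et al.\ \cite{jambulapati} showed that it gives condition number at most $\kappa_*^2$, and they computed a nearly optimal scaling with $\tO(\kappa_*^{3/2})$ matrix-vector products. None of these results attains the tuned complexity $\sqrt{\kappa_*}$, and we know of no earlier lower bound that excludes it.

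{\bf Our contributions} are the following.
\begin{itemize}
\item[(i).] We prove that the tuned accelerated rate cannot be attained on general convex problems. For every $n$, each randomized algorithm needs $\Omega(\kappa_*\log(1/\epsilon))$ gradients in the worst case (Theorem \ref{thm:lower}). The algorithm is arbitrary, so quasi-Newton and full-matrix adaptive methods are included.
\item[(ii).] We give a randomized diagonal BB rule that solves \eqref{eq:problem} with $\tO(n+\sqrt n\,\kappa_*)$ component gradients (Theorem \ref{thm:upper}). For $n=1$ it removes the polynomial dependence on $d$ from \cite{kunstner}. Together with (i), it shows that the complexity is $\kappa_*$ up to logarithmic factors.
\item[(iii).] We prove that for quadratic $f_i$ the tuned complexity $\tO(n+\sqrt{n\kappa_*})$ can be attained, and that nearly optimal step sizes can be computed at this cost (Theorem \ref{thm:quad}). For $n=1$ this improves the bound of \cite{jambulapati} by a factor $\kappa_*$.
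\end{itemize}

Section \ref{sec:bb} recalls the BB step size and defines $\kappa_*$. Section \ref{sec:upper} presents the diagonal BB rule, Section \ref{sec:lower} proves the lower bound, and Section \ref{sec:quad} treats quadratics. Section \ref{sec:con} concludes.

\section{Scalar and Per-Coordinate Step Sizes}\label{sec:bb}
A \emph{secant pair} consists of $s=x-x'$ and $y=\nabla F(x)-\nabla F(x')$. The BB step size $\|s\|^2/s^\T y$ is the inverse of the curvature along $s$. Its per-coordinate analogue would use the products $s_jy_j$. A single such product can be negative, because $y_j$ depends on all coordinates of $s$. We will therefore average over random pairs.

For a positive diagonal matrix $W$ with entries $W_j$, let $\|x\|_W^2=x^\T Wx$. We write $\nabla^2g\succeq W$ if $g-\frac12\|\cdot\|_W^2$ is convex, and $\nabla^2g\preceq W$ if it is concave. The following assumption is used throughout.

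\begin{assumption}\label{ass}
Each $f_i$ is convex and differentiable, $\nabla^2f_i\preceq LI$, and $\nabla^2F\succeq\mu I$ with $\mu>0$. We let $\kappa_*$ be the smallest $\kappa$ for which some positive diagonal matrix $W$ satisfies
\begin{equation}\label{eq:kappa}
\nabla^2F\succeq W,\qquad \nabla^2f_i\preceq\kappa W\quad(i=1,\dots,n).
\end{equation}
\end{assumption}

The minimum exists by compactness, and $1\le\kappa_*\le L/\mu$. Taking $\eta$ proportional to $W^{-1}$ in \eqref{eq:svrg} is the same as running SVRG in the variables $W^{1/2}x$, where the condition number is $\kappa_*$.

A \emph{query} $(i,x)$ returns $f_i(x)$ and $\nabla f_i(x)$. Given a starting point $x_0$, we call $x$ an \emph{$\epsilon$-solution} if $F(x)-F^*\le\epsilon(F(x_0)-F^*)$, where $F^*=\min F$. The tuned benchmark is the following.

\begin{theorem}[\cite{katyusha}]\label{thm:kat}
Suppose a positive diagonal matrix $D$ and numbers $\ell,\sigma>0$ are given, with $\nabla^2f_i\preceq\ell D$ and $\nabla^2F\succeq\sigma D$. Then $O\big((n+\sqrt{n\ell/\sigma})\log\frac2{\epsilon\beta}\big)$ queries yield an $\epsilon$-solution with probability at least $1-\beta$.
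\end{theorem}

The result in \cite{katyusha} concerns $F+\psi$ with a $\sigma$-strongly convex regularizer $\psi$, and halves the expected gap with $O(n+\sqrt{n\ell/\sigma})$ queries. To obtain the form above, work in the variables $D^{1/2}x$ and take $\psi=\frac\sigma2\|x-c\|_D^2$, where the current point $c$ has gap $e$. At the midpoint of $c$ and the minimizer, $F+\psi\le F^*+e/2$. Hence one such call reduces the expected gap of $F$ to at most $3e/4$. Repeat and apply Markov's inequality.

\begin{remark}\label{rem:guess}
Our algorithms take as input $L$, $\mu$ and a bound $\kappa\ge\kappa_*$. Their cost depends on $L$ and $\mu$ only through $\log(L/\mu)$, so very crude bounds suffice. The input $\kappa$ can be removed at a logarithmic cost. Try $\kappa=1,2,4,\dots$ with target accuracy $\epsilon\mu^2/L^2$, and stop when $\|\nabla F(x)\|^2\le\epsilon(\mu/L)\|\nabla F(x_0)\|^2$. This test certifies an $\epsilon$-solution, and every $(\epsilon\mu^2/L^2)$-solution passes it.
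\end{remark}

\section{A Diagonal Barzilai-Borwein Rule for Convex Sums}\label{sec:upper}

\subsection{The Method}
Algorithm \ref{alg:dbb} starts from safe step sizes $D^{-1}$. It doubles the step size of a coordinate whenever the secant products in that coordinate are small on average. Random probing of a matrix diagonal goes back to \cite{bekas}. Here the Hessian is not constant, and we probe single components.

\begin{algorithm}[ht]
\caption{Randomized diagonal BB rule}\label{alg:dbb}
\begin{algorithmic}
\STATE \textbf{Parameters}: $\kappa$, $L$, $\mu$, failure probability $\beta$
\STATE $D=\kappa LI$, \ $T=\lce\log_2(2L/\mu)\rceil$, \ $b=\lceil200\kappa\rceil$, \ $r=2\lceil4\log(dT/\beta)\rceil+1$
\FOR{$k=1,\dots,T$}
\STATE Generate $rb$ independent vectors $Y$ as follows. Draw $i$ uniformly and $\xi,\xi'\sim N(0,I)$, and set
\[
s=D^{-1/2}(\xi-\xi'),\quad y=\nabla f_i(x_0+D^{-1/2}\xi)-\nabla f_i(x_0+D^{-1/2}\xi'),\quad Y_j=\tfrac12s_jy_j
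\]
\STATE Split them into $r$ batches of size $b$, and let $\hat m_j$ be the median of the batch means of $Y_j$
\STATE Halve every $D_j$ for which $\hat m_j<1/(4\kappa)$
\ENDFOR
\STATE Run the method of Theorem \ref{thm:kat} with $D$, $\ell=1$ and $\sigma=1/(8\kappa^2)$
\end{algorithmic}
\end{algorithm}

\subsection{Convergence Analysis}
Fix $W$ satisfying \eqref{eq:kappa} for the input $\kappa\ge\kappa_*$.

\begin{lemma}\label{lem:moments}
If $\kappa W\preceq D$, then $m_j:=\E Y_j$ lies in $[W_j/D_j,\ \kappa W_j/D_j]$, and $\E Y_j^2\le6m_j$.
\end{lemma}

\begin{proof}
Fix $i$ and let $g(\xi)=D^{-1/2}\nabla f_i(x_0+D^{-1/2}\xi)$. This map is Lipschitz, and almost everywhere its Jacobian $M$ is symmetric with $0\preceq M\preceq I$. Put $z=g_j(\xi)-g_j(\xi')$ and $a=(\xi_j-\xi_j')/\sqrt2$, so that $Y_j=az/\sqrt2$. Let $\partial$ denote the derivative along the standard Gaussian coordinate $a$ of $(\xi,\xi')$. Integration by parts gives $\E[az]=\E\,\partial z=\sqrt2\,\E M_{jj}$. Hence $\E Y_j=\E M_{jj}$.

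We have $\E z=0$ and $\E\|\nabla z\|^2=2\E(M^2)_{jj}\le2\E M_{jj}$. By the Gaussian Poincar\'e inequality, $\E z^2\le2\E M_{jj}$. Another integration by parts gives
\[
\E[a^2z^2]=\E z^2+2\E[az\,\partial z]\le\E z^2+\tfrac12\E[a^2z^2]+2\E(\partial z)^2 .
\]
Thus $\E[a^2z^2]\le12\E M_{jj}$, that is, $\E Y_j^2\le6\E M_{jj}$. Finally, average over $i$. The average of the matrices $M$ is $D^{-1/2}\nabla^2F\,D^{-1/2}$, which lies between $D^{-1}W$ and $\kappa D^{-1}W$.
\end{proof}

\begin{theorem}\label{thm:upper}
With probability at least $1-2\beta$, Algorithm \ref{alg:dbb} finds an $\epsilon$-solution. Its number of queries is
\[
O\Big(\kappa\,T\log\frac{2dT}{\beta}+(n+\sqrt n\,\kappa)\log\frac{2}{\epsilon\beta}\Big),\qquad T=\lceil\log_2(2L/\mu)\rceil .
\]
\end{theorem}

\begin{proof}
By \eqref{eq:kappa}, $\mu/\kappa\le W_j\le L$. So initially $\kappa W_j\le D_j\le\kappa^2(L/\mu)W_j$.

Consider a round that starts with $\kappa W\preceq D$. A batch mean of $Y_j$ has variance at most $6m_j/b$. If $m_j\ge1/(2\kappa)$, Chebyshev's inequality shows that it falls below $1/(4\kappa)$ with probability at most $48\kappa/b<1/4$. If $m_j\le1/(8\kappa)$, it reaches $1/(4\kappa)$ with probability at most $48\kappa/b<1/4$. In both cases the median errs with probability at most $e^{-r/8}\le\beta/(dT)$.

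Suppose that no such error occurs. If $D_j$ is halved, then $W_j/D_j\le m_j<1/(2\kappa)$, so $\kappa W\preceq D$ is preserved. If $D_j\ge8\kappa^2W_j$, then $m_j\le1/(8\kappa)$, so $D_j$ is halved. After $T$ rounds we therefore have $\kappa W\preceq D\preceq8\kappa^2W$, and Theorem \ref{thm:kat} applies with the stated $\ell$ and $\sigma$. The $T$ rounds use $2rbT$ queries.
\end{proof}

\section{A Lower Bound for All Algorithms}\label{sec:lower}
Algorithm \ref{alg:dbb} squares the condition number, which cancels the gain from acceleration. We now show that this loss is unavoidable.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,\epsilon_0,\kappa_0>0$ with the following property. For all $\kappa\ge\kappa_0$ and $\epsilon\le\epsilon_0$ there is a dimension $d\le(\kappa/\epsilon)^{O(1)}$ such that, for every $n\ge1$ and every randomized algorithm making at most $c\,\kappa\log(1/\epsilon)$ queries, there is an instance on $\br^d$ with
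\[
\kappa_*\le\kappa,\qquad L=\kappa,\qquad\mu=1/\kappa,\qquad x_0=0,
\]
on which the output fails to be an $\epsilon$-solution with probability at least $1/2$.
\end{theorem}

All components will equal one function $f$. In the Euclidean norm, $f$ is a perturbed version of Nesterov's chain \cite{nesterov} with condition number of order $\kappa^2$. As in \cite{woodworth}, random directions and dead zones ensure that each query reveals only one link. The new task is to arrange the chain so that a hidden \emph{diagonal} scaling reduces its condition number to $\kappa$, at every point of $\br^d$. To this end the coordinates that allow long steps are mixed with decoys, and the decoys can be identified only one block at a time.

Throughout this section,
\[
K=\lfloor\sqrt{\kappa/3000}\rfloor,\qquad\omega=K^{-2},\qquad J=\Big\lfloor\frac K{14}\log\frac1{400\epsilon}\Big\rfloor .
\]
We choose $\kappa_0$ and $\epsilon_0$ so that $K\ge10$ and $J\ge2K$. A small number $\tau>0$ and a large integer $p$ are fixed later. The letter $P$ denotes a quantity bounded by a fixed polynomial in $K$ and $J$, independent of $\tau$ and $p$. Its value may change from line to line.

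\subsection{Hidden Blocks}
Let $d=2KpJ$, and split the coordinates into $J$ fixed \emph{groups} of size $2Kp$. Independently in each group, draw uniform signs $e_i\in\{\pm1\}$ and a uniformly random partition into blocks $B_1,\dots,B_K$ of size $p$ and a set $G$ of size $Kp$. The hidden scaling is $W_i=1$ on the blocks $B_k$ and $W_i=\omega$ on $G$.

We describe one group and omit its index $j$. Define the linear forms
\[
y_0=0,\qquad y_k(x)=\sqrt{K/p}\sum_{i\in B_k}e_ix_i\quad(1\le k\le K),\qquad y_G(x)=\frac1{\sqrt{Kp}}\sum_{i\in G}e_ix_i,
\]
and write $\langle y^2\rangle=\frac1K\sum_{k=1}^Ky_k^2$. The projection of the group's part $x^{(j)}$ of $x$ onto the span of the signed indicators of $B_1,\dots,B_K,G$ has squared norm $y_G^2+\langle y^2\rangle$. Let $x^\perp$ be the remainder. For $0\le k\le K$ put
\[
u_k=y_G+\frac1K\sum_{l>k}y_l-\Big(2-\frac kK\Big)y_k .
\]
The form $u_0$ is a signed sum over the whole group. For $k\ge1$, the form $u_k$ compares $B_k$ with $R_k=G\cup B_{k+1}\cup\dots\cup B_K$. After the signs are removed, its coefficients are constant on $R_k$ and sum to zero. Hence the $u_k$ are mutually orthogonal. Their squared norms are $\nu_0=2$ and $\nu_k\in[K+1,4K+2]$ for $k\ge1$. We have
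\begin{equation}\label{eq:identities}
\|x^{(j)}\|^2=\|x^\perp\|^2+\sum_{k=0}^K\frac{u_k^2}{\nu_k},\qquad u_k-u_{k+1}=\Big(2-\frac kK\Big)(y_{k+1}-y_k).
\end{equation}

List the forms $u_{j,k}$ of all groups in lexicographic order as $z_1,\dots,z_M$, where $M=J(K+1)$.

\begin{lemma}\label{lem:small}
Let $m'>m\ge1$, and let $x$ be a function of the forms $z_1,\dots,z_m$. Then $\E[z_{m'}(x)^2\mid z_1,\dots,z_m]\le4K\|x\|^2/p$.
\end{lemma}

\begin{proof}
If $z_{m'}$ belongs to a later group than $z_m$, its coefficients have independent random signs and size at most $2\sqrt{K/p}$, which gives the bound. Otherwise $z_m=u_k$ and $z_{m'}=u_l$ in the same group, with $l>k$. The conditioning fixes the signs and $B_1,\dots,B_k$. The unsigned coefficient vector of $u_l$ is then a uniformly random permutation of a fixed vector on $R_k$ with sum zero and squared norm $\nu_l$. Its covariance is $\nu_l/(|R_k|-1)$ times a projection, and $\nu_l/(|R_k|-1)\le(4K+2)/(Kp-1)\le4K/p$.
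\end{proof}

\subsection{The Hard Function}
We use two convex, continuously differentiable, piecewise quadratic functions:
\[
H(a,\theta)=\tfrac12(a-\theta)_+^2+\tfrac12(-a-\theta)_+^2,\qquad
\Gamma(a_1,\dots,a_K)=\min_{v\in\br}\Big\{\tfrac12v^2+K\sum_{l=1}^K(a_l-v)_+^2\Big\}.
\]
The function $H(\cdot,\theta)$ vanishes on $[-\theta,\theta]$, and $H(a,0)=a^2/2$. The function $\Gamma$ is a Moreau envelope of $\frac12(\max_la_l)_+^2$, so its gradient is $2K$-Lipschitz. The minimizing $v$ satisfies
\begin{equation}\label{eq:v}
v=2K\sum_l(a_l-v)_+\ge0 .
\end{equation}

Let $\vartheta$ be a vector of \emph{thresholds}. It consists of $t$, $\sigma$, and numbers $s,\theta_0,\dots,\theta_{K-1}$ for each group. For group $j$ define
\begin{equation}\label{eq:group}
\phi_j=\Big[\tfrac12\|x^{(j)}\|^2-\sum_{k=0}^K\frac{H(u_k,t)}{\nu_k}\Big]+K\sum_{k=0}^{K-1}H(u_k-u_{k+1},\theta_k)+\Gamma(a),
\end{equation}
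where
\[
a_l=(K+1-l)s-u_l-\sigma .
\]
We call the three parts of \eqref{eq:group} the \emph{base}, the \emph{inner links} and the \emph{hub}. The hub is a smoothed version of the staggered maximum of Nemirovski \cite{nemirovski}. It supplies the curvature that the decoys need before they have been identified. We join the groups by \emph{outer links}:
\[
\phi(x,\vartheta)=\frac\omega2\|x\|^2+\sum_{j=1}^J\phi_j+\sum_{j=1}^{J-1}H(u_{j,K}-u_{j+1,0},\sigma).
\]
For nonnegative thresholds every part is convex in $x$. For the base this follows from \eqref{eq:identities}.

The thresholds now become functions of $x$. Let $\rho=\rho(x)=\sqrt{1+\|x\|^2}$. Fix a smooth $\chi:\br\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and $0$ outside $(-1,1)$. Define $\vartheta(x)$ by
\begin{equation}\label{eq:thresholds}
t=2\tau\rho,\quad\sigma=\tau^9\rho,\quad
s=\tau^3\rho\Big(1-\prod_{k=0}^K\chi\Big(\frac{u_k}{\tau\rho}\Big)\Big),\quad
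\theta_k=\sigma\prod_{l=k}^K\chi\Big(\frac{u_l}{\tau^4\rho}\Big).
\end{equation}
The hard function is
\[
f(x)=\phi(x,\vartheta(x))-z_1(x).
\]

The first lemma shows that the variation of the thresholds is harmless.

\begin{lemma}\label{lem:perturb}
For all $x,h$ and all sufficiently small $r>0$,
\begin{align}
&|\phi(x,\vartheta(x))-\phi(x,0)|\le P\tau\rho(x)^2,\label{eq:value}\\
&\big\|\nabla f(x+rh)-\nabla f(x)-\big[\nabla_x\phi(x+rh,\vartheta(x))-\nabla_x\phi(x,\vartheta(x))\big]\big\|\le P\tau r\|h\|.\label{eq:grad}
\end{align}
\end{lemma}

\begin{proof}
Up to a constant factor, each threshold has the form $\tau^\alpha\rho\,g\big(z(x)/(\tau^\gamma\rho)\big)$ with $\alpha\ge2\gamma+1$, where $g$ and its first two derivatives are bounded by $P$. As a function of the vector $(1,x)$, this expression is homogeneous of degree one. Its first two derivatives on the unit sphere are at most $P\tau^{\alpha-2\gamma}$. Therefore
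\[
\|\vartheta\|\le P\tau\rho,\qquad\|D\vartheta\|\le P\tau,\qquad\|D^2\vartheta\|\le P\tau/\rho .
\]
The gradient of $\phi$ in the pair $(x,\vartheta)$ is $P$-Lipschitz and vanishes at the origin. So it has norm at most $P\rho$ on the segment from $(x,0)$ to $(x,\vartheta(x))$, which proves \eqref{eq:value}. Next,
\[
\nabla f(x)+\nabla z_1=\nabla_x\phi(x,\vartheta(x))+D\vartheta(x)^\T\nabla_\vartheta\phi(x,\vartheta(x)).
\]
The last term has local Lipschitz constant at most $(P\tau/\rho)P\rho+P\tau\cdot P$. Replacing $\vartheta(x+rh)$ by $\vartheta(x)$ in the other term changes it by at most $P\tau r\|h\|$. This proves \eqref{eq:grad}.
\end{proof}

\begin{lemma}\label{lem:hub}
In one group, let $1\le m\le K$ and suppose $|u_l|\le\zeta$ for all $l\ge m$. If $\zeta\le s/4$ or $(4K+1)\zeta\le\sigma$, then deleting the summands $l>m$ does not change the value of the hub.
\end{lemma}

\begin{proof}
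Let $v$ be the minimizer after the deletion. It suffices to show that $a_l\le v$ for $l>m$. By \eqref{eq:v}, $v\ge0$ and $v\ge a_m/(1+\frac1{2K})$. If $\zeta\le s/4$, then $a_l\le Ks$ and $a_m\ge a_l+s/2\ge(1+\frac1{2K})a_l$, so $a_l\le v$. Otherwise $s<4\zeta$, and $a_l\le(4K+1)\zeta-\sigma\le0$.
\end{proof}

Define $f^{(m)}$ from $f$ as follows. Delete every $H$-term and every hub summand that contains some $z_{m'}$ with $m'>m+1$, and replace by $1$ every factor $\chi$ that contains such a form. Thus $f^{(m)}$ depends on the random choices only through $z_1,\dots,z_{m+1}$.

\begin{lemma}\label{lem:chain}
Let $\tau\le1/P$. If $|z_{m'}(x)|\le\tau^{10}\rho(x)$ for all $m'>m$, then $f=f^{(m)}$ in a neighborhood of $x$.
\end{lemma}

\begin{proof}
Near $x$, the forms with index above $m$ are bounded by $\zeta=2\tau^{10}\rho$. Their factors $\chi$ equal $1$, and their $H$-terms in the base vanish. A deleted link joins two such forms, so its threshold is $\sigma\ge2\zeta$ and it vanishes. In a group all of whose forms have index above $m$, we have $s=0$ and $a_l\le\zeta-\sigma\le0$, so all hub summands can be deleted. The only other hub affected is in the group containing $z_{m+1}$. Lemma \ref{lem:hub} applies to it, because $(4K+1)\zeta\le\sigma$.
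\end{proof}

\subsection{The Scaled Condition Number}
\begin{lemma}\label{lem:cond}
If $\tau\le1/P$, then $\frac1{60}W\preceq\nabla^2f\preceq47K^2W$.
\end{lemma}

\begin{proof}
Fix $x$ and a direction $h$, and freeze the thresholds at $\vartheta(x)$. For small $r>0$, each part of $\phi(x+rh,\vartheta(x))$ is a quadratic in $r$. We call its second derivative the \emph{curvature} of that part. We will show that the total curvature lies between $\frac1{30}\|h\|_W^2$ and $46K^2\|h\|_W^2$. Since $\|h\|^2\le K^2\|h\|_W^2$, the lemma then follows from \eqref{eq:grad} by integrating along lines.

In the estimates below, $u_k$, $y_k$ and $y_G$ are evaluated at $h$ unless the argument $x$ is shown. Let $h_B$ and $h_G$ be the parts of $h^{(j)}$ on $\bigcup_kB_k$ and on $G$. Then
\[
\langle y^2\rangle\le\|h_B\|^2\le\|h^\perp\|^2+\langle y^2\rangle,\qquad y_G^2\le\|h_G\|^2,\qquad\|h^{(j)}\|_W^2=\|h_B\|^2+\omega\|h_G\|^2 .
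\]
If $A$ is the set of hub summands that are positive for small $r>0$, the curvature of the hub is
\begin{equation}\label{eq:hubcurv}
\min_{v\in\br}\Big\{v^2+2K\sum_{l\in A}(u_l+v)^2\Big\}.
\end{equation}

\emph{Upper bound.} The base has curvature at most $\|h^{(j)}\|^2\le K^2\|h^{(j)}\|_W^2$. By \eqref{eq:identities}, the inner links have curvature at most $4K\sum_k(y_{k+1}-y_k)^2\le16K^2\langle y^2\rangle$. In \eqref{eq:hubcurv} take $v=-y_G$ and use $(u_l-y_G)^2\le2\langle y^2\rangle+8y_l^2$. This bounds the curvature of the hub by $y_G^2+20K^2\langle y^2\rangle\le20K^2\|h^{(j)}\|_W^2$. Both $u_0^2$ and $u_K^2$ are at most $2K^2\|h^{(j)}\|_W^2$, so the outer links contribute at most $8K^2\|h\|_W^2$. The term $\frac\omega2\|x\|^2$ contributes at most $\|h\|_W^2$. The total is at most $46K^2\|h\|_W^2$.

\emph{Lower bound.} Let $\cE$ be the curvature of $\phi_j$. Because of the term $\frac\omega2\|x\|^2$, it suffices to prove
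\begin{equation}\label{eq:goal}
\|h^\perp\|^2+\langle y^2\rangle\le30\,\cE .
\end{equation}
Each part of $\phi_j$ has curvature between $0$ and $\cE$. The base gives $\|h^\perp\|^2\le\cE$. If $|u_k(x)|\le\tau\rho(x)$ for all $k$, then the base has curvature $\|h^{(j)}\|^2$, and \eqref{eq:goal} holds.

Otherwise $s=\tau^3\rho(x)$. Let $k^*$ be the largest index with $|u_{k^*}(x)|\ge\tau^4\rho(x)$, and let $m=\min\{k^*+1,K\}$. Then $\theta_k=0$ for all $k<m$, so $K\sum_{k<m}(u_k-u_{k+1})^2\le\cE$. By the Cauchy-Schwarz inequality and \eqref{eq:identities},
\begin{equation}\label{eq:anchored}
|y_k|\le\sqrt{\cE}\quad\text{and}\quad|u_k-u_m|\le\sqrt{\cE}\qquad(0\le k\le m).
\end{equation}
If $m=K$, this gives \eqref{eq:goal}.

Suppose $m<K$. Near $x$, the forms with index $l\ge m$ are smaller in absolute value than both $s/4$ and $t$. By Lemma \ref{lem:hub} we may restrict the hub to $l\le m$. Also $a_m\ge3s/4-\sigma>0$, so by \eqref{eq:v} the set $A\subseteq\{1,\dots,m\}$ is nonempty. For $l\in A$, \eqref{eq:hubcurv} gives $u_l^2\le2\cE$. With \eqref{eq:anchored} we obtain $|u_m|\le(1+\sqrt2)\sqrt{\cE}$.

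Let $\bar y=(y_G+\frac1K\sum_{l>m}y_l)/(2-\frac mK)$ be the mean over $R_m$. Since $u_m=(2-\frac mK)(\bar y-y_m)$, we have $|\bar y|\le(2+\sqrt2)\sqrt{\cE}$. The forms $u_l$ with $l>m$ are an orthogonal basis for the deviations from this mean, and their $H$-terms in the base vanish near $x$. Hence
\[
(y_G-\bar y)^2+\frac1K\sum_{l>m}(y_l-\bar y)^2=\sum_{l>m}\frac{u_l^2}{\nu_l}\le\cE .
\]
It follows that $\frac1K\sum_{l>m}y_l^2\le2\bar y^2+2\cE\le26\cE$. Together with \eqref{eq:anchored}, this proves \eqref{eq:goal}.
\end{proof}

Since $60\cdot47K^2\le\kappa$, the function $f$ has $\kappa_*\le\kappa$. It also satisfies Assumption \ref{ass} with $L=\kappa$ and $\mu=1/\kappa$.

\subsection{Proof of the Lower Bound}
Let $f_0(x)=\phi(x,0)-z_1(x)$. In this subsection we index the squared norms $\nu_m$ like the forms $z_m$. Put $c_m=K$ if $z_m$ and $z_{m+1}$ are in the same group, and $c_m=1$ otherwise. Define
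\[
Q(z)=-z_1+\frac\omega2\sum_{m=1}^M\frac{z_m^2}{\nu_m}+\frac12\sum_{m=1}^{M-1}c_m(z_m-z_{m+1})^2 .
\]
Then $f_0(x)$ is the sum of $Q(z(x))$, of the terms $\frac{1+\omega}2\|x^\perp\|^2$, and of the hubs. The hubs are nonnegative and vanish when $z(x)\ge0$. The minimizer $z^\circ$ of $Q$ is nonnegative, because $Q(|z|)\le Q(z)$. Let $x^\circ$ be the point with $z(x^\circ)=z^\circ$ and with zero remainder $x^\perp$ in each group. Then
\begin{equation}\label{eq:growth}
f_0(x)\ge f_0(x^\circ)+\frac\omega2\|x-x^\circ\|^2\quad\text{for all }x .
\end{equation}
Taking $x=0$ and using $f_0(x^\circ)\ge-\sqrt2\|x^\circ\|$ shows that $\|x^\circ\|\le P$. Write $U_j=u_{j,0}(x^\circ)$.

\begin{lemma}\label{lem:decay}
We have $f_0(x^\circ)=-U_1/2$, $U_1\ge2K/5$, and $U_{j+1}\ge(1-5/K)U_j$ for $j<J$.
\end{lemma}

\begin{proof}
The first claim holds at the minimizer of any quadratic with linear term $-z_1$ and no constant term. Let $T_m=\omega\sum_{m'\ge m}z^\circ_{m'}/\nu_{m'}$, which is nonnegative and nonincreasing in $m$. Summing the optimality conditions gives $T_1=1$ and $T_{m+1}=c_m(z^\circ_m-z^\circ_{m+1})$. In particular $z^\circ$ is nonincreasing.

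Let $m$ be the first index of group $j$. Among all vectors with $z_m=U_j$, the tail of $z^\circ$ minimizes
\[
\omega\sum_{m'\ge m}z_{m'}^2/\nu_{m'}+\sum_{m'\ge m}c_{m'}(z_{m'}-z_{m'+1})^2 .
\]
Summation by parts shows that the minimum is $T_mU_j$. Compare with the vector that is constant on each group and drops by $U_j/K$ at each outer link until it reaches zero. Each group has $\sum_k1/\nu_k\le3/2$, so
\[
T_mU_j\le\tfrac32\omega KU_j^2+U_j^2/K=\frac{5U_j^2}{2K}.
\]
Thus $T_m\le5U_j/(2K)$; this also holds if $U_j=0$, since then the whole tail is zero. For $j=1$ we get $U_1\ge2K/5$. Finally, $U_j-U_{j+1}\le T_m(K\cdot\frac1K+1)\le5U_j/K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $N=(J-K)(K+1)-1$. Then $N\ge JK/2\ge c\,\kappa\log(1/\epsilon)$. Take $f_1=\dots=f_n=f$, and consider an algorithm with $N$ queries whose random seed is fixed.

Run it in an auxiliary experiment in which the $m$-th query is answered by $f^{(m)}$. Denote the query points by $x_1,\dots,x_N$ and the output by $x_{N+1}$. Each $x_m$ is a function of $z_1,\dots,z_m$. Choose $p=\lceil8KM^2\tau^{-20}\rceil$. By Lemma \ref{lem:small} and Markov's inequality, with probability at least $1/2$,
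\begin{equation}\label{eq:event}
|z_{m'}(x_m)|\le\tau^{10}\rho(x_m)\qquad\text{for all }m\le N+1\text{ and }m'>m .
\end{equation}
On this event, Lemma \ref{lem:chain} and induction show that the auxiliary run coincides with the true run on $f$.

Assume \eqref{eq:event}, and put $\hat x=x_{N+1}$ and $R=\|\hat x-x^\circ\|$. Note that $\rho(\hat x)^2\le P(1+R^2)$. The forms of the last $K$ groups have index above $N+1$. Using $\nu_0=2$ in each of these groups, we find
\[
R^2\ge\frac12\sum_{j>J-K}\big(U_j-u_{j,0}(\hat x)\big)^2\ge\frac14\sum_{j>J-K}U_j^2-P\tau(1+R^2).
\]
By \eqref{eq:value} and \eqref{eq:growth}, $f(\hat x)-f(x^\circ)\ge\frac\omega2R^2-P\tau(1+R^2)$. For $\tau\le1/P$, these two inequalities and Lemma \ref{lem:decay} yield
\[
f(\hat x)-f^*\ge\frac\omega{32}\sum_{j>J-K}U_j^2-P\tau\ge\frac{U_1}{80}\Big(1-\frac5K\Big)^{2J}-P\tau\ge5\epsilon U_1-P\tau .
\]
The last step uses $1-5/K\ge e^{-7/K}$ for $K\ge10$, and the definition of $J$.

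The same bounds \eqref{eq:value} and \eqref{eq:growth} give $f(0)\le P\tau$ and $f^*\ge-U_1/2-P\tau$. Choose $\tau=\epsilon/P$ with $P$ large enough. Then $f(0)-f^*\le U_1$ and $f(\hat x)-f^*\ge4\epsilon U_1$, so $\hat x$ is not an $\epsilon$-solution.

This holds with probability at least $1/2$ for every seed. By averaging, there is one choice of signs and partitions on which the algorithm fails with probability at least $1/2$ over its seed. The dimension $2KpJ$ is polynomial in $\kappa/\epsilon$.
\end{proof}

\begin{corollary}\label{cor:price}
For $n=1$, the worst-case number of gradients needed for an $\epsilon$-solution, with success probability $2/3$, is $\kappa_*\log(1/\epsilon)$ up to factors polylogarithmic in $d$, $L/\mu$ and $\kappa_*$. If the best diagonal scaling is given, $O(\sqrt{\kappa_*}\log(1/\epsilon))$ gradients suffice.
\end{corollary}

\begin{proof}
Combine Theorems \ref{thm:kat}, \ref{thm:upper} and \ref{thm:lower}.
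\end{proof}

\begin{remark}
Tuned per-coordinate SVRG has complexity $O((n+\kappa_*)\log(1/\epsilon))$. By Theorem \ref{thm:lower}, no method that has to learn the scaling can improve the term $\kappa_*\log(1/\epsilon)$, although tuned Katyusha does so by a factor $\sqrt{\kappa_*/n}$ when $\kappa_*\gg n$.
\end{remark}

\section{Optimal Step Sizes for Quadratic Sums}\label{sec:quad}
The hard function has to be nonquadratic, as we now show. Let $f_i(x)=\frac12x^\T A_ix-b_i^\T x$ and $A=\frac1n\sum_iA_i$. A secant pair of $f_i$ gives a product $A_iv$ exactly. We may assume that the input satisfies $\kappa_*\le\kappa\le L/\mu$.

\subsection{The Method}
For $\lambda\ge0$ and $w\in\br^d$, let $D=\operatorname{diag}(e^{w})$ and
\[
M_i=D^{-1/2}(A_i+\lambda I)D^{-1/2},\qquad N=D^{1/2}(A+\lambda I)^{-1}D^{1/2},\qquad\kappa_\lambda(w)=\|N\|\max_i\|M_i\| .
\]
Thus $\kappa_0(w)$ is the condition number obtained with step sizes $D^{-1}$, and $\min_w\kappa_0(w)=\kappa_*$. Fix $\delta\in(0,\frac14]$, and let $q$ be the smallest even integer with $q\ge2\log(2nd)/\delta$. We minimize the potential
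\[
\Phi_\lambda(w)=\frac1q\log\sum_i\tr M_i^q+\frac1q\log\tr N^q,
\]
which is unchanged when a constant is added to all entries of $w$. It satisfies
\begin{equation}\label{eq:sandwich}
\log\kappa_\lambda(w)\le\Phi_\lambda(w)\le\log\kappa_\lambda(w)+\delta .
\end{equation}
Convexity of matrix norms in logarithmic scaling variables is known \cite{sezginer}, and descent on a soft maximum in the $\ell_\infty$ norm is a standard tool for flow problems \cite{kelner}. The point here is that $\Phi_\lambda$ has only polylogarithmic smoothness in $\ell_\infty$, and that the optimum is at logarithmic $\ell_\infty$ distance. Decreasing $\lambda$ gradually keeps all intermediate linear systems well conditioned.

\begin{algorithm}[ht]
\caption{Per-coordinate step sizes for quadratic sums}\label{alg:quad}
\begin{algorithmic}
\STATE \textbf{Parameters}: $\kappa$, $L$, $\mu$, tolerance $\delta$, failure probability $\beta$
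\STATE $w=0$, \ $\gamma=\delta/(4\log(6\kappa))$, \ $T=\lceil\log_2(L/\mu)\rceil$
\FOR{$\lambda=L,\ L/2,\ \dots,\ L/2^T,\ 0$}
\FOR{$k=1,\dots,\lceil2q/\gamma^2\rceil$}
\STATE Compute $\hat g$ with $\|\hat g-\nabla\Phi_\lambda(w)\|_1\le\gamma$ by Lemma \ref{lem:sketch}
\STATE $w=w-(\gamma/q)\operatorname{sign}(\hat g)$
\ENDFOR
\ENDFOR
\STATE Return $D=\operatorname{diag}(e^w)$
\end{algorithmic}
\end{algorithm}

\subsection{Convergence Analysis}
In this subsection $\tO$ hides a polynomial in $1/\delta$ and $\log(2ndL/(\mu\beta))$.

\begin{lemma}\label{lem:smooth}
For every direction $h$, $0\le\frac{d^2}{dt^2}\Phi_\lambda(w+th)\le2q\|h\|_\infty^2$. Moreover $\nabla\Phi_\lambda=\pi'-\pi$, where
\[
\pi_j=\frac{\sum_i(M_i^q)_{jj}}{\sum_i\tr M_i^q},\qquad\pi_j'=\frac{(N^q)_{jj}}{\tr N^q}.
\]
\end{lemma}

\begin{proof}
Let $B\succeq0$, let $Z$ be diagonal, and put $g(t)=\tr(e^{tZ/2}Be^{tZ/2})^q=\tr(e^{tZ}B)^q$. Then
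\[
g'(0)=q\tr(ZB^q),\qquad g''(0)=q\sum_{k=0}^{q-1}\tr(ZB^kZB^{q-k})=q\sum_{k=0}^{q-1}\sum_{a,b}Z_{ab}^2\,\lambda_a^k\lambda_b^{q-k},
\]
where the last expression is written in an eigenbasis of $B$, with eigenvalues $\lambda_a$. Keeping only the terms $a=b$ and using the Cauchy-Schwarz inequality gives $g''(0)g(0)\ge g'(0)^2$. The inequality $\lambda_a^k\lambda_b^{q-k}\le\frac kq\lambda_a^q+\frac{q-k}q\lambda_b^q$ gives $g''(0)\le q^2\tr(Z^2B^q)\le q^2\|Z\|^2g(0)$. So the second derivative of $\frac1q\log g$ at zero lies in $[0,q\|Z\|^2]$.

Apply this once with $B=N$ and $Z=\operatorname{diag}(h)$. Apply it again with $B$ the block diagonal matrix of the $M_i$, and with $Z$ consisting of $n$ copies of $-\operatorname{diag}(h)$. Since $w$ is arbitrary, both claims follow.
\end{proof}

\begin{lemma}\label{lem:sketch}
Suppose $\kappa_\lambda(w)\le6\kappa$. With $\tO(n+\sqrt{n\kappa})$ queries one can compute, with probability at least $1-\beta$, a vector $\hat g$ with $\|\hat g-\nabla\Phi_\lambda(w)\|_1\le\gamma$ and a number $\ell$ with $1\le\ell/\max_i\|M_i\|\le3$.
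\end{lemma}

\begin{proof}
Let $\Xi$ be a $d\times r$ matrix with independent uniform entries $\pm1/\sqrt r$, where $r=O(\gamma^{-2}\log(2nd/\beta))$. By the Johnson-Lindenstrauss lemma for random signs \cite{achlioptas}, the following holds with probability at least $1-\beta/2$. The squared row norms of all matrices $M_i^{q/2}\Xi$ and of $N^{q/2}\Xi$ equal the diagonal entries of $M_i^q$ and $N^q$ up to factors $1\pm\gamma/20$. After normalization they therefore give $\pi$ and $\pi'$ with $\ell_1$ error at most $\gamma/4$ each.

The matrices $M_i^{q/2}\Xi$ cost $O(nrq)$ queries. By the choice of $q$, the number $\ell=2(\sum_i\|M_i^{q/2}\Xi\|_F^2)^{1/q}$ has the stated property.

To apply $N$ to a vector $v$, minimize $\frac1n\sum_i(\frac12x^\T M_ix-v^\T x)$ from $x=0$. This problem has $\ell$-smooth components and is $\ell/(18\kappa)$-strongly convex. An $\epsilon_1^2$-solution is within $\epsilon_1\|N\|\|v\|$ of $Nv$. Take $\epsilon_1=\gamma/(32q\sqrt d)$. By Theorem \ref{thm:kat}, $rq/2$ such solves cost $\tO(n+\sqrt{n\kappa})$ queries and all succeed with probability at least $1-\beta/2$. They produce $N^{q/2}\Xi$ with Frobenius error at most
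\[
\big((1+\epsilon_1)^{q/2}-1\big)\sqrt d\,\|N\|^{q/2}\le\frac\gamma{32}\|N\|^{q/2}\le\frac\gamma{16}\|N^{q/2}\Xi\|_F .
\]
Such an error changes the normalized squared row norms by at most $\gamma/4$ in $\ell_1$. The total error is below $\gamma$.
\end{proof}

\begin{theorem}\label{thm:quad}
With $\tO(n+\sqrt{n\kappa})$ queries and with probability at least $1-\beta$, Algorithm \ref{alg:quad} returns step sizes with $\kappa_0(w)\le e^{3\delta}\kappa_*$. An $\epsilon$-solution of \eqref{eq:problem} is then found with $\tO(n+\sqrt{n\kappa})+O\big((n+\sqrt{n\kappa})\log\frac2{\epsilon\beta}\big)$ further queries, with probability at least $1-\beta$.
\end{theorem}

\begin{proof}
There are $\tO(1)$ calls to Lemma \ref{lem:sketch}. Divide the failure probability among them, and assume that every call whose hypothesis holds succeeds. We show by induction that each phase, meaning each value of $\lambda$, starts with $\kappa_\lambda(w)\le2e^{3\delta}\kappa_*$ and ends with $\kappa_\lambda(w)\le e^{3\delta}\kappa_*$. The first phase starts with $\kappa_L(0)\le2$. When $\lambda$ passes to its next value, $\max_i\|M_i\|$ does not increase and $\|N\|$ at most doubles. For the last transition this uses $L/2^T\le\mu$. So it remains to analyze one phase.

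Let $W$ satisfy \eqref{eq:kappa} with $\kappa_*$, and let $W+\lambda I=\operatorname{diag}(e^{w^*})$. Since $W+\lambda I\preceq A+\lambda I$ and $A_i+\lambda I\preceq\kappa_*(W+\lambda I)$, we have $\Phi_\lambda(w^*)\le\log\kappa_*+\delta$.

Suppose that the current point satisfies
\begin{equation}\label{eq:inv}
\Phi_\lambda(w)\le\log(2\kappa_*)+4\delta,
\end{equation}
as it does at the start of the phase by \eqref{eq:sandwich}. Then $\kappa_\lambda(w)\le6\kappa_*$, so Lemma \ref{lem:sketch} applies. After a constant is added to $w$, we have $D\preceq A+\lambda I\preceq6\kappa_*D$. Comparing with $W+\lambda I$ gives $\|w-w^*\|_\infty\le\log(6\kappa)$. With $g=\nabla\Phi_\lambda(w)$, convexity yields
\begin{equation}\label{eq:largegrad}
\Phi_\lambda(w)-\Phi_\lambda(w^*)\le\|g\|_1\log(6\kappa).
\end{equation}
Since $g^\T\operatorname{sign}(\hat g)\ge\|g\|_1-2\gamma$, Lemma \ref{lem:smooth} shows that the next point $w^+$ satisfies
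\[
\Phi_\lambda(w^+)\le\Phi_\lambda(w)-\frac\gamma q\big(\|g\|_1-3\gamma\big).
\]
If $\Phi_\lambda(w)>\log\kappa_*+2\delta$, then \eqref{eq:largegrad} gives $\|g\|_1\ge4\gamma$, and the potential drops by at least $\gamma^2/q$. Otherwise it rises by at most $3\gamma^2/q\le\delta$. In both cases \eqref{eq:inv} is preserved.

The initial excess over $\log\kappa_*+2\delta$ is less than $2$, so this level is reached within $\lceil2q/\gamma^2\rceil$ steps. From then on $\Phi_\lambda\le\log\kappa_*+3\delta$. This completes the induction.

For the last claim, obtain $\ell$ from Lemma \ref{lem:sketch} and apply Theorem \ref{thm:kat} with $\sigma=\ell/(18\kappa)$.
\end{proof}

\begin{corollary}
Let $A$ be positive definite, and let $\kappa_*$ be its smallest condition number under a symmetric diagonal scaling. With high probability, $\tO(\sqrt{\kappa_*})$ products with $A$ suffice to find a diagonal scaling with condition number at most $e^{3\delta}\kappa_*$, given $\kappa_*$ up to a constant factor.
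\end{corollary}

\section{Conclusion}\label{sec:con}
We studied whether step sizes computed during the run can match the best-tuned per-coordinate step sizes. For quadratic sums they can, up to polylogarithmic factors and including acceleration. For general smooth strongly convex functions they cannot: the complexity rises from $\sqrt{\kappa_*}$ to $\kappa_*$, and a randomized diagonal BB rule attains the latter up to logarithmic factors.

For nonquadratic sums with $1\ll n\ll\kappa_*^2$, our lower bound $\Omega(\kappa_*\log(1/\epsilon))$ and our upper bound $\tO(n+\sqrt n\,\kappa_*)$ do not match, and the exact dependence on $n$ remains open. The results are theoretical. We have not optimized the logarithmic factors or tested the algorithms numerically.

\end{document}
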